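\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{div}
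\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[The effective permeability of all-dielectric nanoresonators]
{A short derivation of the effective permeability\\ of a cluster of all-dielectric nanoresonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the far field of a periodic cluster of high-index nanoparticles, excited near a
subwavelength Mie resonance, with that of an effective magnetic medium. The main theorem of Cao,
Ghandriche and Sini (arXiv:2312.15149) makes this comparison in two cases. For a positive effective
permeability, we give a short proof that starts from the Maxwell system, needs weaker hypotheses and
gives a smaller error. For a negative one, we show that the estimate is false as stated, because the
lattice has resonances that the effective medium lacks. We then prove it, at the stated rate, outside
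a set of parameters whose measure tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Background and motivation}

A small particle with a high refractive index has resonances at which it radiates as a magnetic
dipole \cite{ALZ}. Many such particles together therefore act as a magnetic material. For absorbing
particles at a fixed volume fraction, this was justified by homogenization in \cite{BBF}. Cao,
Ghandriche and Sini \cite{CGS} treat lossless particles at a vanishing volume fraction, with the
frequency tending to a resonance. Their main result, \cite[Theorem 1.4]{CGS}, estimates the distance
between the far field of the cluster and that of an effective medium. Its part (1) concerns a positive
effective permeability and its part (2) a negative one. The proof combines the point-interaction
(Foldy--Lax) approximation of \cite{CGS0}, H\"older estimates that build on \cite{CS}, and a term by
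term comparison of lattice sums with integrals.

We take none of these results as given, and we obtain the following.
\begin{enumerate}
\item Part (1) holds in a stronger form. This is \textbf{Theorem \ref{thm:main}}(1).
\item Part (2) is false as stated, so we cannot prove it at that strength. The counterexample is
\textbf{Theorem \ref{thm:false}}.
\item The estimate of part (2) does hold outside a small set of parameters. This is
\textbf{Theorem \ref{thm:main}}(2).
\end{enumerate}

The proof rests on two observations. First, after a suitable rescaling, the Lippmann--Schwinger
operator of the cluster is block diagonal up to a small error in operator norm. One block is a matrix
of dipole interactions, and the other has a bounded inverse. Second, the static part of this matrix
is a Fourier multiplier whose symbol agrees at low frequency with that of the continuous operator.
Both are $L^2$ statements, and applying them requires less than half a derivative of the effective
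field.

Several ideas come from earlier work. We split the field in each particle as in \cite{CGS0}. Block
reductions are a standard tool for high-contrast resonators; see \cite{AMQ,Gao} for recent examples.
The symbol of the dipole lattice was studied by Costabel, Dauge and Nedaiasl \cite{CDN}, who proved
by Ewald's method that it is bounded and related its range to the stability of the discrete dipole
approximation. Our explicit bound uses a variant of that method, with charges smeared over balls as
in \cite{Onsager}. The regularity proof adapts the translation argument of Savar\'e \cite{Savare},
and the Fredholm analysis for negative permeability is in the spirit of \cite{CDS}. That resonant
lattices can depart from their homogenized models is known in the physics literature \cite{BS}.

\subsection{The cluster and its electromagnetic fields}

Let $D$ be the union of the particles $D_m=z_m+aB$, $m=1,\dots,\aleph$. The total field solves
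\begin{equation}\label{eq:maxwell}
\Curl E-ikH=0,\qquad \Curl H+ik(1+\eta\chi_D)E=0\qquad\text{in }\R^3 .
\end{equation}
It is the sum of an outgoing field and the plane wave
\[
E^{\Inc}=p\,e^{ik\theta\cdot x},\qquad H^{\Inc}=\theta\times p\;e^{ik\theta\cdot x},\qquad
\theta,p\in\mathbb S^2,\quad \theta\cdot p=0 .
\]
The electric far field is denoted by $E^\infty(\hat x,\theta,p)$. We put
\[
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad \Upsilon_k=\nabla\nabla\Phi_k+k^2\Phi_k\bI\quad(x\neq0),
\qquad \bN^kF=\Phi_k*F .
\]
Functions given on a subset of $\R^3$ are always extended by zero.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item[I).] \emph{Shape.} $B$ is a bounded Lipschitz domain. Let $\X$ be the space of fields in $L^2(B)$
that are divergence free in $\R^3$. Its orthogonal complement is $\Y=\nabla H^1(B)$. The compression
of $\bN^0$ to $\X$ is compact and self-adjoint. We fix an eigenvalue $\lambda>0$ with eigenspace
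$\X_0$, and write $\X=\X_0\oplus\X_1$. The magnetic moment of $F\in\X$ is
$\bm F=\frac12\int_By\times F\,dy$. Regarding $\bm$ as a map $\X_0\to\mathbb C^3$, we assume that the
real symmetric matrix $\bP:=\bm\bm^*$ is not zero.
\item[II).] \emph{Contrast.} $\eta=\eta_0a^{-2}$ with $\eta_0>0$.
\item[III).] \emph{Frequency.} $1-k^2\eta_0\lambda=\pm c_0a^h$ with $c_0>0$ and $0<h<1$.
\item[IV).] \emph{Distribution.} The $z_m$ are the centres of cells $\Omega_m$ of a cubic lattice of
side $d$, where $d^3=c_r^3a^{3-h}$ and $c_r>0$. The union $\Omega_d$ of these cells differs from a
bounded Lipschitz domain $\Omega$ only within a distance $O(d)$ of $\partial\Omega$. The position
and orientation of the lattice are free.
\end{enumerate}
\end{assumptions}

These include the assumptions of \cite{CGS}. In particular, if $F=\Curl\phi$ with $\nu\times\phi=0$,
then $\bm F=\int_B\phi$, so $\bP$ is the polarization tensor used there. For the unit ball and
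$\lambda=\pi^{-2}$, one has $\bP=p_0\bI$ with $p_0=12/\pi^3$ \cite[Section 3.1]{CGS}. The value of
$p_0$ plays no role in our proofs.

\subsection{The effective medium and the main results}

Set
\begin{equation}\label{eq:mu}
\xi=\frac{\eta_0k^2}{c_0c_r^3},\qquad s=\pm\frac1\xi,\qquad
\mu=\bI\pm\xi\Big(\bI\mp\frac\xi3\bP\Big)^{-1}\bP=\bI+\Big(s-\frac13\bP\Big)^{-1}\bP .
\end{equation}
The effective medium has permittivity $\bI$ everywhere, and permeability $\mu$ in $\Omega$ and $\bI$
outside. Its electric far field for the same incident wave is $E^\infty_\eff$. For given $a$, the pair
$(k,s)$ determines $(\eta_0,\pm c_0)$, and we use $(k,s)$ as parameters. If $\eta_0$ and $c_0$ are
fixed, then $k$ and $s$ converge to nonzero limits as $a\to0$.

\begin{theorem}\label{thm:main}
Let the \textbf{Assumptions} hold, with $k$ and $s$ in compact intervals $I\subset(0,\infty)$ and
$J\subset\R$. In each of the cases below, the effective problem is uniquely solvable, and there are
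$C,a_0>0$, independent of $k$ and $s$, such that for $a<a_0$
\begin{equation}\label{eq:main}
\sup_{\hat x,\theta,p}\big|E^\infty(\hat x,\theta,p)-E^\infty_\eff(\hat x,\theta,p)\big|\le C\,a^{h/3}.
\end{equation}
\begin{enumerate}
\item \emph{Positive permeability.} Suppose that $\xi|\bP|\le1$, that is $|s|\ge|\bP|$, on $J$. Then
$\mu$ is positive definite and \eqref{eq:main} holds for every $s\in J$.
\item \emph{Negative permeability.} Let $B$ be the unit ball with $\bP=p_0\bI$, and let $\Omega$ be of
class $C^{1,\alpha}$. Suppose that the scalar
\[
\mu=\frac{s+2p_0/3}{s-p_0/3}=\frac{\pi^3\pm8\xi}{\pi^3\mp4\xi}
\]
is negative and different from $-1$ on $J$. Then \eqref{eq:main} holds for every $s\in J$ outside a
set, depending on $a$ and $k$, of measure at most $Ca^{h/3}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
We compare this with \cite[Theorem 1.4]{CGS}. The error there is $O(a^{h/3})$ plus a multiple of
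\begin{equation}\label{eq:extra}
\big([H]^2_{C^{0,\alpha}(\overline\Omega)}\,d^{2\alpha}|\log a|^2
+\|H\|^2_{L^\infty(\Omega)}\,d^{12/7}\big)^{1/2},
\end{equation}
where $H$ is the effective magnetic field.
\begin{enumerate}
\item Part (1) of that theorem works under the condition $\xi|\bP|<1$. This is the invertibility
condition of \cite[Proposition 1.2]{CGS}, and the constant in the error bound is positive only when
it holds. That part also uses a $C^{1,\alpha}$ boundary, the range $9/11<h<1$, and a further
smallness condition on $c_r^{-3}|\bP|$. Theorem \ref{thm:main}(1) drops these three requirements and
the term \eqref{eq:extra}, so it implies part (1).
\item Part (2) of that theorem asserts the estimate for the ball whenever $\xi>\pi^3/4$, with no
exceptional set. The argument there bounds the inverse of the dipole system by $(1-\xi|\bP|)^{-1}$,
which is not available since $\xi|\bP|>3$. We do not discuss \cite[Theorem 1.6]{CGS}, which is derived
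from part (2).
\item The change of variables $(\eta_0,c_0)\mapsto(k,s)$ is locally bi-Lipschitz, uniformly for small
$a$. By Theorem \ref{thm:main}(2) and the Borel--Cantelli lemma, the estimate of part (2) therefore
holds for almost every $(\eta_0,c_0)$ along any given sequence with $\sum_na_n^{h/3}<\infty$.
\end{enumerate}
\end{remark}

\subsection{Resonances of the lattice}

The exceptional set in Theorem \ref{thm:main}(2) cannot be removed.

\begin{theorem}\label{thm:false}
Let $B$ and $\Omega$ be as in Theorem \ref{thm:main}(2). Fix $h$, $c_r$, the sign in Assumption III,
and a lattice cluster for each $a$. There are $\eta_0$ and $c_0$, independent of $a$, with
$\lim_{a\to0}\xi>\pi^3/4$ and $\lim_{a\to0}\mu\neq-1$, such that
\[
\limsup_{a\to0}\ \sup_{\hat x,\theta,p}
\big|E^\infty(\hat x,\theta,p)-E^\infty_\eff(\hat x,\theta,p)\big|>0 .
\]
If $\Omega$ is a ball then, after rotating the lattices, this holds with $(\theta,p)$ fixed at any
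prescribed value.
\end{theorem}

When $\Omega$ is a ball, the norms in \eqref{eq:extra} stay bounded as $a\to0$, as the Mie series
shows. So \cite[Theorem 1.4(2)]{CGS} would force this limit to be zero.

\subsection{Integral equations for the two media}

Let
\[
G_k=(k^2+\nabla\Div)\bN^k,\qquad T=G_k+\tfrac13,\qquad T^0=G_0+\tfrac13,\qquad K=G_k-G_0 .
\]
The operator $-G_0$ is the orthogonal projection onto gradients in $L^2(\R^3)$. Thus $T^0$ is the
Fourier multiplier $\frac13\bI-\zeta\otimes\zeta/|\zeta|^2$, of norm $\frac23$. The operator $K$ has
the kernel $\Upsilon_k-\Upsilon_0=O(k^2|x|^{-1})$. It maps $L^2_{\rm comp}$ into $H^2_{\rm loc}$,
continuously in $k\ge0$, and so is compact on bounded sets. For tangential fields $g$ on
$\mathbb S^2$, put $\cH g(x)=\int_{\mathbb S^2}g(\theta)e^{ik\theta\cdot x}d\theta$. Since
$\im\Phi_k(x)=\frac{k}{16\pi^2}\int_{\mathbb S^2}e^{ik\theta\cdot x}d\theta$, we have on bounded sets
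\begin{equation}\label{eq:im}
\im G_k=\frac{k^3}{16\pi^2}\,\cH\cH^* .
\end{equation}

Fix $\hat x$ and a real unit vector $q\perp\hat x$, and let $(E',H')$ be the plane wave with direction
$\hat x$ and polarization $q$. Problem \eqref{eq:maxwell} is equivalent to the Lippmann--Schwinger
equation for $P=\eta E|_D$:
\begin{equation}\label{eq:LS}
LP:=(\eta^{-1}-G_k)P=E^{\Inc}\ \text{ in }D,\qquad
q\cdot E^\infty(\hat x)=\frac{k^2}{4\pi}\langle P,E'\rangle .
\end{equation}
In the same way, the effective problem is equivalent to $M=(\mu-\bI)(H^{\Inc}+G_kM)$ in $\Omega$, and
$q\cdot E^\infty_\eff(\hat x)=\frac{k^2}{4\pi}\langle M,H'\rangle$. By \eqref{eq:mu}, this equation
reads $sM=\bP(H^{\Inc}+TM)$. It is therefore solved by $M=\bm w$ whenever $w\in L^2(\Omega;\X_0)$
satisfies
\begin{equation}\label{eq:eff}
Aw:=(s-\bm^*T\bm)w=\bm^*H^{\Inc}\ \text{ in }\Omega,\qquad\text{and then}\qquad
q\cdot E^\infty_\eff(\hat x)=\frac{k^2}{4\pi}\langle w,\bm^*H'\rangle .
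\end{equation}
Uniqueness for both problems follows from a classical fact, whose proof we recall in
Section \ref{sec:reg}.

\begin{lemma}\label{lem:unique}
Let $U$ be $\Omega$ or $D$, let $k>0$, and let $\mu$ be any real symmetric matrix that is positive or
negative definite. If $M\in L^2(U)$ satisfies $M=(\mu-\bI)G_kM$ in $U$, then $M=0$.
\end{lemma}

In particular $L$ is invertible, being an injective compact perturbation of the coercive operator
$\eta^{-1}-G_0$. We shall use the abbreviations
\begin{equation}\label{eq:scales}
\eps=\frac ad=\frac{a^{h/3}}{c_r},\qquad \delta=\eps^{3/2},\qquad r=\frac h{3-h}<\frac12 .
\end{equation}
The assumptions give $d^r=O(\eps)$, $d=O(\eps^2)$ and $\eta^{-1}=k^2a^2(\lambda+\delta^2s)$. Error
terms for vectors and operators are measured in norm, and are uniform in the parameters.

\textbf{Section \ref{sec:pos}} states the a-priori estimates and deduces Theorem \ref{thm:main}(1).
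\textbf{Section \ref{sec:neg}} treats negative permeability. The a-priori estimates are proved in
\textbf{Section \ref{sec:apriori}}, and the solvability and regularity statements in
\textbf{Section \ref{sec:reg}}. \textbf{Section \ref{sec:app}} computes the symbol of the lattice.

\section{The effective medium with positive permeability}\label{sec:pos}

\subsection{Regularity of the effective field}

\begin{proposition}\label{prop:regpos}
If $|s|\ge|\bP|$, then $A$ is invertible on $L^2(\Omega;\X_0)$, and the solution of \eqref{eq:eff}
satisfies $\|w\|_{H^r(\R^3)}\le C$.
\end{proposition}

\subsection{A-priori estimates}

A \emph{step function} is a function on $\Omega_d$ that is constant on each cell. Let $\cV$ be the
space of step functions $v=(v_m)$ with values in $L^2(B)$, normed by $\|v\|^2=d^3\sum_m\|v_m\|^2$.
Write $\cV=\cV_0\oplus\cV_1$, where $\cV_0$ consists of the $\X_0$-valued functions. In coordinates
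aligned with the lattice, set
\[
T_du(x)=d^3\sum_{n\in\Z^3\setminus\{0\}}\Upsilon_k(dn)\,u(x-dn),\qquad
A_d=s-\bm^*T_d\bm\quad\text{on }\cV_0 ,
\]
and let $T_d^0$ be $T_d$ with $k=0$. The first proposition passes from the particles to the dipole
matrix $A_d$. The second passes from $A_d$ to $A$. Both hold for complex $s$ in any bounded set.

\begin{proposition}\label{prop:reduce}
There is an isomorphism $\cJ:\cV\to L^2(D)$ such that $\cL:=\cJ^*L\cJ$ and $b:=\cJ^*E^{\Inc}$ satisfy
\[
\cL=\diag(A_d,R)+O(\eps),\qquad b=(\bm^*H^{\Inc},0)+O(\eps).
\]
Here $R$ is self-adjoint on $\cV_1$, and $R$ and $R^{-1}$ are uniformly bounded. The formula for $b$
holds for any smooth $E^{\Inc}$, with $H^{\Inc}=(ik)^{-1}\Curl E^{\Inc}$.
\end{proposition}

With $b'=\cJ^*E'$, formula \eqref{eq:LS} becomes
\begin{equation}\label{eq:far}
q\cdot E^\infty(\hat x)=\frac{k^2}{4\pi}\langle\cL^{-1}b,b'\rangle .
\end{equation}

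\begin{proposition}\label{prop:lattice}\leavevmode
\begin{enumerate}
\item[(a)] On $L^2(\R^3)$, $T_d^0$ is self-adjoint, $\|T_d^0\|\le0.97$, and $T_d^0\to T^0$ strongly as
$d\to0$.
\item[(b)] For step functions $u$, we have $\|T_du-T_d^0u-Ku\|_{L^2(\Omega_d)}\le Cd\,\|u\|$.
\item[(c)] Let $w$ solve \eqref{eq:eff} with $\|w\|_{H^r(\R^3)}\le C$, and let $w_d\in\cV_0$ be formed
by its cell averages. Then
\[
\|w_d-w\|_{L^2(\R^3)}+\|A_dw_d-\bm^*H^{\Inc}\|_{L^2(\Omega_d)}=O(\eps).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}(1)}

The eigenvalues of $\mu$ are $(s+2\tau/3)/(s-\tau/3)$, where $\tau\in[0,|\bP|]$ is an eigenvalue of
$\bP$. They are positive because $|s|\ge|\bP|$.

We claim that $\|A_d^{-1}\|\le C$ for small $a$. Otherwise there are $d\to0$, convergent parameters
$(k_d,s_d)$, and unit vectors $u_d\in\cV_0$ with $A_du_d\to0$ and $u_d\rightharpoonup u$. The limit
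vanishes outside $\Omega$. By Proposition \ref{prop:lattice}(b) and the compactness of $K$,
\[
\big\|(s_d-\bm^*T_d^0\bm)u_d-\bm^*K\bm u\big\|_{L^2(\Omega_d)}\to0 .
\]
Testing with functions in $C_c^\infty(\Omega)$ and using Proposition \ref{prop:lattice}(a), we get
$Au=0$ for the limiting parameters. Hence $u=0$ by Proposition \ref{prop:regpos}. Testing with $u_d$
now gives the contradiction
\[
0.03\,|\bP|\le|s_d|-0.97\,|\bP|\le\big|\langle(s_d-\bm^*T_d^0\bm)u_d,u_d\rangle\big|\to0 .
\]

The claim and Proposition \ref{prop:reduce} give $\|\cL^{-1}\|\le C$. Let $w$ solve \eqref{eq:eff}.
The three propositions above give $\cL(w_d,0)=b+O(\eps)$, and so $\cL^{-1}b=(w_d,0)+O(\eps)$. Therefore
\[
\langle\cL^{-1}b,b'\rangle=\langle w_d,\bm^*H'\rangle+O(\eps)=\langle w,\bm^*H'\rangle+O(\eps).
\]
By \eqref{eq:far} and \eqref{eq:eff}, this is \eqref{eq:main}, since far fields are tangential.\qed

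\section{The effective medium with negative permeability}\label{sec:neg}

In this section $\bP=p_0\bI$ and $\Omega$ is of class $C^{1,\alpha}$. The conditions $\mu<0$ and
$\mu\ne-1$ mean that $s/p_0\in(-\frac23,\frac13)\setminus\{-\frac16\}$. The condition $\xi>\pi^3/4$
means that $|s|/p_0<\frac13$.

\subsection{Regularity of the effective field}

\begin{proposition}\label{prop:regneg}
There is a Banach space $\W$, with $H^1(\Omega)\subset\W\subset H^{1/2}(\Omega)$, on which $T$ is
bounded and depends continuously on $k\ge0$, with the following property. For
$t\in\R\setminus\{-\frac23,-\frac16,\frac13\}$, the operator $t-T$ is invertible on $\W$ if $k>0$, and
it is invertible apart from isolated values of $t$ if $k=0$.
\end{proposition}

Extension by zero maps $H^r(\Omega)$ into $H^r(\R^3)$, since $r<\frac12$
\cite[Section 1.4.4]{Grisvard}. Hence
\begin{equation}\label{eq:wneg}
w=\bm^*(s-p_0T)^{-1}H^{\Inc}
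\end{equation}
solves \eqref{eq:eff} and is bounded in $H^r(\R^3)$, for $k\in I$ and $s$ in a complex neighbourhood
of $J$.

\subsection{Proof of Theorem \ref{thm:main}(2)}

The inverse $\cL^{-1}$ is no longer uniformly bounded. We replace that bound by the following form of
the weak-$L^1$ inequality for resolvents \cite[Section 1.3 and Appendix C]{AENSS}. If $S$ is a bounded
operator on a Hilbert space, $\im S\ge0$, and $s-S$ is invertible for $s\in J$, then with an absolute
constant $C$,
\begin{equation}\label{eq:weak}
\big|\{s\in J:\ |\langle(s-S)^{-1}f,g\rangle|>\tau\}\big|\le C\,\|f\|\,\|g\|/\tau\qquad(\tau>0).
\end{equation}
Fix $a$ and $k$. The map $\cJ$, defined in \eqref{eq:J} below, does not depend on $s$. It satisfies
$\cJ^*\cJ=(ka\delta)^{-2}\Lambda^2$, where $\Lambda$ is positive, invertible and equal to the identity
on $\cV_0$. As $\eta^{-1}=k^2a^2(\lambda+\delta^2s)$, it follows that $\cL=\Lambda(s-S)\Lambda$ with $S$
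independent of $s$, and $\im S\ge0$ by \eqref{eq:im}. Thus \eqref{eq:weak} applies to
$\langle\cL^{-1}f,g\rangle$ for $f,g\in\cV_0$.

Denote by $\cL^{ij}$ and $b^i$ the blocks with respect to $\cV_0\oplus\cV_1$. With $w$ as in
\eqref{eq:wneg}, put
\[
v=\big(w_d,\ (\cL^{11})^{-1}(b^1-\cL^{10}w_d)\big),\qquad \rho=b-\cL v .
\]
Then $\rho\in\cV_0$. Propositions \ref{prop:reduce} and \ref{prop:lattice} give $v=(w_d,0)+O(\eps)$ and
$\rho=O(\eps)$. The adjoint $\cL^*$ is the complex conjugate of $\cL$. So the same construction,
applied to the plane wave $-\overline{E'}$ and then conjugated, gives $v'=O(1)$ with
$\rho':=b'-\cL^*v'\in\cV_0$ and $\rho'=O(\eps)$. We obtain
\[
\langle\cL^{-1}b,b'\rangle=\langle v,b'\rangle+\langle\rho,v'\rangle+\langle\cL^{-1}\rho,\rho'\rangle
=\langle w,\bm^*H'\rangle+O(\eps)+\langle\cL^{-1}\rho,\rho'\rangle .
\]

It remains to bound the last term, in which $\rho$ and $\rho'$ still depend on the parameters. The
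vector $\rho$ is holomorphic in $(s,\theta,p)$, and of size $O(\eps)$, in a fixed complex neighbourhood
of $J\times\mathbb S^2\times\mathbb S^2$. By Cauchy's estimates, this set is covered by a fixed finite
number of pieces, on each of which the Taylor series takes the form
\[
\rho=\sum_{\gamma\in\mathbb N^7}c_\gamma(s,\theta,p)\,\rho_\gamma,\qquad
|c_\gamma|\le4^{-|\gamma|},\qquad \rho_\gamma\in\cV_0,\quad\|\rho_\gamma\|\le C\eps .
\]
The same holds for $\rho'$ as a function of $(s,\hat x,q)$. For each pair of pieces and all
$\gamma,\gamma'$, discard those $s$ for which
$|\langle\cL^{-1}\rho_\gamma,\rho'_{\gamma'}\rangle|>2^{|\gamma|+|\gamma'|}\eps$. By \eqref{eq:weak},
the discarded set has measure at most $C\eps\sum2^{-|\gamma|-|\gamma'|}=O(\eps)$. For every other $s$
and all directions,
$|\langle\cL^{-1}\rho,\rho'\rangle|\le\eps\sum2^{-|\gamma|-|\gamma'|}=O(\eps)$.\qed

\subsection{Proof of Theorem \ref{thm:false}}

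\emph{Step 1: the effective far field is small.} By Proposition \ref{prop:regneg}, choose a compact
interval $J\subset\pm(0,p_0/3)$, with nonempty interior and avoiding $-p_0/6$, on which $s-p_0T^0$ is
invertible on $\W$. By \eqref{eq:wneg} and \eqref{eq:eff}, $|E^\infty_\eff|\le Ck^2$ for $s\in J$ and
small $k$. Fix $\eta_0$ so large that
\begin{equation}\label{eq:small}
|E^\infty_\eff|\le\frac1{4k}\qquad\text{for $s\in J$ and $k$ near }k_0:=(\eta_0\lambda)^{-1/2}.
\end{equation}
We parametrize $c_0$ by $s_0=\pm\lambda c_0c_r^3\in J$. Then $k=k_0+O(a^h)$ and $s=s_0+O(a^h)$.

\emph{Step 2: if $\re L$ has a kernel, the far field of the cluster is large.} Let $(\re L)P=0$ with
$P\ne0$, and put $g=\cH^*P$. By \eqref{eq:im}, $LP=-\frac{ik^3}{16\pi^2}\cH g$, so $g\neq0$. Extending
$E^\infty$ linearly in $p$, we find
\[
\int_{\mathbb S^2}E^\infty(\cdot,\theta,g(\theta))\,d\theta
=\frac{k^2}{4\pi}\cH^*L^{-1}\cH g=\frac{4\pi i}k\,g .
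\]
The left side is at most $4\pi\sqrt2\,\|g\|_\infty\sup|E^\infty|$, where $\sqrt2$ accounts for the real
and imaginary parts of $g$. Hence $\sup|E^\infty|>1/(2k)$.

\emph{Step 3: for small $a$, any given open interval $J'\subset J$ contains an $s_0$ for which $\re L$
has a kernel.} By Proposition \ref{prop:reduce}, the $\cV_1$ block of $\re\cL$ is invertible. Its Schur
complement is a Hermitian matrix $\Sigma(s_0)$ on $\cV_0$, continuous in $s_0$. By
Proposition \ref{prop:lattice}(b), uniformly in $s_0$,
\[
\Sigma(s_0)=s_0-Q_d+o(1),\qquad Q_d:=\bm^*\big(\re T_d|_{k=k_0}\big)\bm .
\]
Let $p_0t$ be the midpoint of $J'$. By Lemma \ref{lem:symbol}(c), $t$ lies in the spectrum of
convolution with $(\Upsilon_0(n))_{n\ne0}$ on $\ell^2(\Z^3)$. So for each $\beta>0$ there is a finitely
supported approximate eigenvector with relative error at most $\beta$. Place it inside the cluster as
a step function $u_d$ of norm one. Its support has volume $O(d^3)$, so $u_d\rightharpoonup0$.
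Proposition \ref{prop:lattice}(b) and the compactness of $K$ give
$\|(\re T_d-t)u_d\|_{L^2(\Omega_d)}\le\beta+o(1)$. Applying $Q_d$ to $\bm^*u_d$, we conclude that $Q_d$
has an eigenvalue within $o(1)$ of $p_0t$. The eigenvalue of $\Sigma(s_0)$ in the corresponding
position then has opposite signs near the two ends of $J'$, and so vanishes in between. There
$\re\cL=\cJ^*(\re L)\cJ$ has a kernel.

\emph{Step 4: conclusion.} Consider the set of $s_0$ in the interior of $J$ such that
$\sup|E^\infty|>1/(2k)$ for some $a<1/n$. It is open because $L^{-1}$ is continuous in $k$, and it is
dense by Steps 2 and 3. By Baire's theorem, some $s_0$ belongs to these sets for all large $n$. With
\eqref{eq:small}, this proves the first assertion. If $\Omega$ is a ball, the effective medium is
invariant under rotations. Rotating each cluster about the centre of $\Omega$ then moves its bad pair
$(\theta,p)$ to the prescribed one.\qed

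\begin{remark}
This proof applies to any interval $J$ such that $J/p_0$ lies in the spectrum of the lattice
convolution. According to the computations in \cite{CDN}, that spectrum is approximately
$[-0.77,0.43]$ with our sign convention, and so is larger than $[-\frac23,\frac13]$. Positivity of
$\mu$ alone therefore cannot replace the restriction on $\xi|\bP|$ in part (1).
\end{remark}

\section{Proofs of the a-priori estimates}\label{sec:apriori}

\subsection{Proof of Proposition \ref{prop:reduce}}

We use two properties of a field $F\in\X$. First, $G_kF=k^2\bN^kF$ and $F$ is orthogonal to gradients.
So $G_k$ may be replaced by $k^2\bN^k$ in any pairing in which one of the two fields belongs to $\X$.
Second, testing $\Div F=0$ with polynomials of degree at most two gives
\begin{equation}\label{eq:moments}
\int_BF\,dy=0,\qquad \int_B(c\cdot y)F\,dy=\bm F\times c\qquad(c\in\R^3).
\end{equation}
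Let $\Lambda$ be multiplication by $1$ on $\X_0$, by $\delta$ on $\X_1$ and by $a\delta$ on $\Y$. Define
\begin{equation}\label{eq:J}
(\cJ v)(z_m+ay)=\frac{i\,d^3}{k\,a^4}\,(\Lambda v_m)(y),\qquad y\in B .
\end{equation}
Then $\cJ^*\cJ=(ka\delta)^{-2}\Lambda^2$. Write $(\cL v)_m=\sum_j\cL_{mj}v_j$. Below, $F$ and $F'$ are
unit vectors, each lying in one of $\X_0$, $\X_1$, $\Y$.

\emph{Diagonal blocks.} A change of scale gives, on $L^2(B)$,
\[
\cL_{mm}=s\Lambda^2+\delta^{-2}\Lambda\big(\lambda-(ka)^{-2}G_{ka}\big)\Lambda .
\]
We have $\Phi_{ka}=\Phi_0+\frac{ika}{4\pi}+O(a^2)$, and the constant does not contribute on $\X$, by
\eqref{eq:moments}. So the compression of $(ka)^{-2}G_{ka}$ to $\X$ is that of $\bN^0$, up to $O(a^2)$.
Between $\X$ and $\Y$ this operator is $O(1)$, and on $\Y$ we use $G_{ka}=G_0+O(a^2)$. Since
$a/\delta=d\,\eps^{-1/2}=O(\eps)$, we obtain
\[
\cL_{mm}=\diag\big(s,\ \lambda-\bN^0,\ -k^{-2}G_0\big)+O(\eps)\qquad\text{on }\X_0\oplus\X_1\oplus\Y ,
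\]
where the last two entries are compressions. They define $R$. The first of them is invertible because
$\lambda$ is an isolated eigenvalue. The second is coercive. Indeed, a field in $\Y$ is the
restriction of a gradient $\nabla\psi\in L^2(\R^3)$ of comparable norm, so its projection onto
gradients has norm at least $\|\nabla\psi\|^2_{L^2(B)}/\|\nabla\psi\|_{L^2(\R^3)}$.

\emph{Off-diagonal blocks.} For $z=z_m-z_j\neq0$,
\[
\langle\cL_{mj}F,F'\rangle=-\frac{d^3}{k^2a^2}\int_B\!\int_B
\Upsilon_k\big(z+a(y-y')\big)\,\Lambda F(y')\cdot\overline{\Lambda F'(y)}\,dy'\,dy .
\]
If $F,F'\in\X$, we replace $\Upsilon_k$ by $k^2\Phi_k$ and expand to second order in $a$. By
\eqref{eq:moments}, only the term bilinear in $y$ and $y'$ survives. As $\Delta\Phi_k=-k^2\Phi_k$,
\begin{align*}
\iint\Phi_k\big(z+a(y-y')\big)F(y')\cdot\overline{F'(y)}
&=-a^2\sum_{i,l}\partial_i\partial_l\Phi_k(z)\,(\bm F\times e_l)\cdot(\overline{\bm F'}\times e_i)
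+O(a^3|z|^{-4})\\
&=a^2\,\Upsilon_k(z)\bm F\cdot\overline{\bm F'}+O(a^3|z|^{-4}).
\end{align*}
If exactly one of $F,F'$ lies in $\X$, the same integral is $O(a|z|^{-2})$. If both lie in $\Y$, we
simply use $\Upsilon_k=O(|z|^{-3})$. After inserting the weights, the $(\X_0,\X_0)$ entry of $\cL_{mj}$
is
\[
-d^3\,\bm^*\Upsilon_k(z)\bm+O(ad^3|z|^{-4}),
\]
and every other entry is $O(\delta d^3|z|^{-3})$. By Schur's test, these errors have norm at most
\[
Cd^3\sup_m\sum_{j\ne m}\big(a|z_m-z_j|^{-4}+\delta|z_m-z_j|^{-3}\big)
\le C\Big(\frac ad+\delta|\log d|\Big)=O(\eps).
\]

\emph{The source.} We have
$\langle b_m,F\rangle=(ika)^{-1}\int_BE^{\Inc}(z_m+ay)\cdot\overline{\Lambda F(y)}\,dy$. By Taylor's
formula and \eqref{eq:moments}, this is $H^{\Inc}(z_m)\cdot\overline{\bm F}+O(a)$ for $F\in\X_0$, and
$O(\delta)$ for $F$ in $\X_1$ or $\Y$. Finally, $H^{\Inc}$ varies by $O(d)$ on each cell.\qed

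\subsection{Proof of Proposition \ref{prop:lattice}}

(a) By homogeneity of $\Upsilon_0$, the operator $T_d^0$ is the Fourier multiplier $\sigma(d\zeta)$,
with $\sigma$ as in Lemma \ref{lem:symbol}. That lemma shows that this symbol is real symmetric, is
bounded by $0.97$, and differs from the symbol of $T^0$ by at most $C\min(1,d|\zeta|)$. This proves
(a), and also
\begin{equation}\label{eq:static}
\|(T_d^0-T^0)u\|\le Cd^r\|u\|_{H^r(\R^3)} .
\end{equation}

(b) On step functions, $T_d-T_d^0$ has the kernel $(\Upsilon_k-\Upsilon_0)(z_m-z_j)$ on
$\Omega_m\times\Omega_j$ for $m\ne j$, and zero for $m=j$. The function $\Upsilon_k-\Upsilon_0$ is
$O(|x|^{-1})$ and its gradient is $O(|x|^{-2})$. Hence this kernel differs from that of $K$ by at most
$Cd|x-y|^{-2}$, and Schur's test gives (b).

(c) Let $\mathcal O$ be a fixed ball containing $\overline\Omega$. The fractional Hardy inequality
\cite[Section 1.4.4]{Grisvard} states that
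$\|\operatorname{dist}(\cdot,\partial\Omega)^{-r}g\|_{L^2(\mathcal O)}\le C\|g\|_{H^r(\mathcal O)}$ for
$r<\frac12$. So the $L^2$ norm of $g$ on the symmetric difference of $\Omega$ and $\Omega_d$ is at most
$Cd^r\|g\|_{H^r(\mathcal O)}$. Together with the fractional Poincar\'e inequality on each cell, this
gives $w_d-w=O(d^r)$. With $u=\bm w$ and $u_d=\bm w_d$, we have
\[
T_du_d-Tu=(T_d-T_d^0-K)u_d+(T_d^0+K)(u_d-u)+(T_d^0-T^0)u=O(d^r)\quad\text{in }L^2(\Omega_d),
\]
by (b), (a) and \eqref{eq:static}. Thus $A_dw_d-Aw=O(d^r)$ on $\Omega_d$. The function
$Aw-\bm^*H^{\Inc}$ vanishes in $\Omega$ and is bounded in $H^r(\mathcal O)$, so it is also $O(d^r)$ in
$L^2(\Omega_d)$. Since $d^r=O(\eps)$, (c) follows.\qed

\section{Solvability and regularity of the effective problem}\label{sec:reg}

\subsection{Proof of Lemma \ref{lem:unique}}

Let $H=G_kM$ in $\R^3$, so that $\Curl\Curl H=k^2(H+M)$. The number
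$\langle G_kM,M\rangle=\langle H,(\mu-\bI)H\rangle_{L^2(U)}$ is real, so $\cH^*M=0$ by \eqref{eq:im}.
By Rellich's lemma \cite{CK}, $H$ vanishes in the unbounded component $U_e$ of
$\R^3\setminus\overline U$. On the interior of $\overline{U\cup U_e}$, which is connected, we therefore
have $\Curl\Curl H=k^2\mu H$ with the constant matrix $\mu$. It follows that $\Div\mu H=0$ and
$(\Curl\Curl-\mu\nabla\Div\mu)H=k^2\mu H$ there. This system is elliptic because $\mu$ is definite.
So $H$ is analytic on that set, and hence zero.\qed

\subsection{Proof of Proposition \ref{prop:regpos}}

The operator $A^0=s-\bm^*T^0\bm$ on $L^2(\R^3;\X_0)$ is self-adjoint, commutes with translations, and
satisfies $|\langle A^0u,u\rangle|\ge\frac13|\bP|\,\|u\|^2$. On $\Omega$, the operator $A$ is a compact
perturbation of $A^0$, and it is injective by Lemma \ref{lem:unique}. So $A$ is invertible, and
$\|w\|\le C$ by continuity in $(k,s)$.

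Since $\Omega$ is Lipschitz, there is a finite smooth partition of unity on $\overline\Omega$ such that
each member $\chi$ has an open cone $\Gamma$ with
$(\Omega\cap\operatorname{supp}\chi)+y\subset\Omega$ for small $y\in\Gamma$. The function $u=\chi w$
satisfies
\[
A^0u=g:=\bm^*\big(\chi H^{\Inc}+\chi K\bm w+[\chi,T^0]\bm w\big)\quad\text{in }\Omega .
\]
The commutator $[\chi,T^0]$ is a pseudodifferential operator of order $-1$. Thus $g$ is compactly
supported and bounded in $H^1(\R^3)$. Put $u_y=u(\cdot-y)$. For small $y\in\Gamma$, the function
$u_y-u$ vanishes outside $\Omega$. Since $\langle A^0u_y,u_y\rangle=\langle A^0u,u\rangle$,
\[
\langle A^0(u_y-u),u_y-u\rangle=-2\re\langle A^0u,u_y-u\rangle=-2\re\langle g_{-y}-g,u\rangle=O(|y|).
\]
Hence $\|u_y-u\|^2\le C|y|$. Every $y$ is a difference of two vectors of $\Gamma$ of length $O(|y|)$,
so this bound holds for all small $y$. As $r<\frac12$, the integral
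$\int\|u_y-u\|^2|y|^{-3-2r}dy$ is bounded, that is, $\|u\|_{H^r(\R^3)}\le C$.\qed

\subsection{Proof of Proposition \ref{prop:regneg}}

Let $\W$ be the space of $u\in L^2(\Omega)$ with $\Div u,\Curl u\in L^2(\Omega)$ and
$\nu\cdot u\in L^2(\partial\Omega)$, with the natural norm. By \cite{Costabel} and a partition of
unity, $\W$ embeds in $H^{1/2}(\Omega)$, and hence compactly in $L^2(\Omega)$. In $\Omega$ we have
$G_0u=\nabla\bN^0(\Div u)-\nabla\mathcal S(\nu\cdot u)$, where $\mathcal S$ is the single layer
potential. The jump relation gives
\[
\Curl T^0u=\tfrac13\Curl u,\qquad \Div T^0u=-\tfrac23\Div u,\qquad
\nu\cdot T^0u=-\tfrac16\,\nu\cdot u-\mathcal K^*(\nu\cdot u)+\partial_\nu\bN^0(\Div u).
\]
Here $\mathcal K^*$ is the Neumann--Poincar\'e operator, whose kernel is weakly singular on a
$C^{1,\alpha}$ surface. So the last two terms are compact from $\W$ to $L^2(\partial\Omega)$. The
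operator $K$ is compact on $\W$ and continuous in $k$. It follows that, for complex
$t\notin\{-\frac23,-\frac16,\frac13\}$, the norm $\|u\|_\W$ is bounded by $C\|(t-T)u\|_\W$ plus compact
terms. Thus $t-T$ is semi-Fredholm on a connected set of values of $t$. It is invertible for large
$t$, so its index is zero, and it is invertible apart from isolated points. If $k>0$ and $t$ is real,
it is injective by Lemma \ref{lem:unique}, applied with $\mu=(t+\frac23)/(t-\frac13)$.\qed

\section{Appendix: the symbol of the dipole lattice}\label{sec:app}

Let $\sigma(\kappa)=\sum_{n\in\Z^3\setminus\{0\}}\Upsilon_0(n)e^{-in\cdot\kappa}$, the series
converging in $L^2$ of the torus. This matrix is real, symmetric and trace free. It satisfies
$\sigma(O\kappa)=O\sigma(\kappa)O^{\mathsf T}$ for every symmetry $O$ of the cube, and a symmetric
matrix that commutes with all such $O$ is scalar.

\begin{lemma}\label{lem:symbol}
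The symbol $\sigma$ is continuous outside $2\pi\Z^3$, and:
\begin{enumerate}
\item[(a)] $|\sigma(\kappa)|\le0.97$;
\item[(b)] $\sigma(\kappa)=\frac13\bI-\kappa\otimes\kappa/|\kappa|^2+O(|\kappa|)$ as $\kappa\to0$;
\item[(c)] every $t\in(-\frac23,\frac13)$ is an eigenvalue of $\sigma(\kappa)$ for some
$\kappa\notin2\pi\Z^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the convolution square of the uniform probability density on the ball of radius $\frac23$.
Then $\hat f\ge0$, $\hat f(0)=1$, and $|\hat f|+|\nabla\hat f|\le C(1+|\zeta|)^{-4}$. With
$\tau=\frac34|x|$, the function $f$ vanishes for $\tau\ge1$ and equals
$\frac{81}{32\pi}(1-\frac32\tau+\frac12\tau^3)$ for $\tau\le1$. Its mass in the ball of radius $|x|$ is
then $8\tau^3-9\tau^4+2\tau^6$. In particular,
\[
f_1:=f(e_1)=\frac{891}{4096\pi},\qquad q_1:=\int_{|x|>1}f=\frac{239}{2048}.
\]
Put $V=\nabla\nabla(\Phi_0*f)$, so that $\hat V=-\hat f\,\zeta\otimes\zeta/|\zeta|^2\le0$. By Newton's
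theorem, $V(0)=-\frac13f(0)\bI$, $V(n)=\Upsilon_0(n)$ for $|n|\ge\sqrt2$, and
\[
(\Upsilon_0-V)(\pm e_j)=\frac{q_1}{4\pi}(3\,e_j\otimes e_j-\bI)+f_1\,e_j\otimes e_j .
\]
The Fourier coefficients of the periodization of $\hat V$ are the $V(n)$. Therefore
\begin{equation}\label{eq:poisson}
\sigma(\kappa)=\sum_{\ell\in\Z^3}\hat V(\kappa+2\pi\ell)+\frac{f(0)}3\,\bI
+2\sum_{j=1}^3\cos\kappa_j\,(\Upsilon_0-V)(e_j).
\end{equation}
The series converges uniformly, which gives the continuity.

The first sum in \eqref{eq:poisson} is nonpositive. The last is diagonal, with entries at most
$2q_1/\pi+2f_1$. So every eigenvalue of $\sigma$ is at most
\[
\frac{f(0)}3+\frac{2q_1}\pi+2f_1=\frac{1728+478+891}{2048\,\pi}<0.482 .
\]
Since the trace is zero, every eigenvalue is greater than $-0.964$. This proves (a).

By \eqref{eq:poisson}, $\sigma-\hat V$ is Lipschitz near $0$. Its value at $0$ has trace $\hat f(0)=1$
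and commutes with the symmetries of the cube, so it is $\frac13\bI$. This proves (b).

The point $(\pi,\pi,\pi)$ is fixed modulo $2\pi\Z^3$ by those symmetries, so $\sigma$ vanishes there.
Along the segment from this point to $0$, the largest and smallest eigenvalues vary continuously and
tend, by (b), to $\frac13$ and $-\frac23$. This proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Moment analysis for
localization in random Schr\"odinger operators, \emph{Invent. Math.} 163 (2006), 343--413.

\bibitem{ALZ} H. Ammari, B. Li and J. Zou, Mathematical analysis of electromagnetic scattering by
dielectric nanoparticles with high refractive indices, \emph{Trans. Amer. Math. Soc.} 376 (2023),
39--90.

\bibitem{AMQ} H. Ammari, B. Miao and J. Qiu, Resolvent convergence and patch approximation for
subwavelength guided modes in non-periodic systems of high-contrast resonators, arXiv:2605.30951.

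\bibitem{BS} P. A. Belov and C. R. Simovski, Homogenization of electromagnetic crystals formed by
uniaxial resonant scatterers, \emph{Phys. Rev. E} 72 (2005), 026615.

\bibitem{BBF} G. Bouchitt\'e, C. Bourel and D. Felbacq, Homogenization near resonances and artificial
magnetism in three dimensional dielectric metamaterials, \emph{Arch. Ration. Mech. Anal.} 225 (2017),
1233--1277.

\bibitem{CGS0} X. Cao, A. Ghandriche and M. Sini, The electromagnetic waves generated by dielectric
nanoparticles, arXiv:2209.02413.

\bibitem{CGS} X. Cao, A. Ghandriche and M. Sini, From all-dielectric nanoresonators to extended
quasi-static plasmonic resonators, arXiv:2312.15149.

\bibitem{CS} X. Cao and M. Sini, The effective permittivity and permeability generated by a cluster of
moderately contrasting nanoparticles, arXiv:2111.02846.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory},
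4th ed., Springer, 2019.

\bibitem{Costabel} M. Costabel, A remark on the regularity of solutions of Maxwell's equations on
Lipschitz domains, \emph{Math. Methods Appl. Sci.} 12 (1990), 365--368.

\bibitem{CDS} M. Costabel, E. Darrigrand and H. Sakly, The essential spectrum of the volume integral
operator in electromagnetic scattering by a homogeneous body, \emph{C. R. Math. Acad. Sci. Paris} 350
(2012), 193--197.

\bibitem{CDN} M. Costabel, M. Dauge and K. Nedaiasl, Stability analysis of a simple discretization
method for a class of strongly singular integral equations, arXiv:2302.13159.

\bibitem{Gao} Y. Gao, A uniform pole-subtracted limiting absorption principle for high-contrast elastic
resonator clusters, arXiv:2608.09367.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Onsager} L. Onsager, Electrostatic interaction of molecules, \emph{J. Phys. Chem.} 43 (1939),
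189--196.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains,
\emph{J. Funct. Anal.} 152 (1998), 176--201.

\end{thebibliography}

\end{document}
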